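# A short elementary proof that Kim-type APN functions are equivalent to Gold functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $q=2^m$ with $m\ge4$. Chase and Lisoněk proved that every APN function $z^{3q}+a_1z^{2q+1}+a_2z^{q+2}+a_3z^3$ on $\mathbb F_{q^2}$ is affine equivalent to $z^3$ or to $z^{2^{m-1}+1}$. We prove this directly from the definition of an APN function. An eigenvector of a $2\times2$ matrix reduces the problem to two normal forms, and each form is settled by a pigeonhole argument.

## 1. Introduction

A map $F$ between finite vector spaces of characteristic 2 and equal size is *almost perfect nonlinear* (APN) if, for every $u\neq0$, the map $v\mapsto F(v+u)+F(v)$ takes each value at most twice.

Throughout, $q=2^m$, $K=\mathbb F_q$ and $E=\mathbb F_{q^2}$. Two maps $F,G$ between two-dimensional $K$-spaces are called *equivalent* if $G=L_1\circ F\circ L_2$ for some $K$-linear bijections $L_1,L_2$. This preserves the APN property and is a special case of affine equivalence.

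**Theorem.** *Let $m\ge4$ and $a_0,a_1,a_2,a_3\in E$. If*
$$f(z)=a_0z^{3q}+a_1z^{2q+1}+a_2z^{q+2}+a_3z^3\tag{1}$$
*is APN on $E$, then $f$ is equivalent to $z^3$ or to $z^{q+2}$. In particular, $f$ is affine equivalent to one of the Gold functions $G_1(z)=z^3$ and $G_2(z)=z^{2^{m-1}+1}$.*

The functions (1) with $a_0=1$ are called *Kim-type*. They generalize the Kim function on $\mathbb F_{64}$, from which Browning, Dillon, McQuistan and Wolfe [2] built an APN permutation. Carlet [3] asked for further APN functions of this shape.

### Previous proofs

The theorem is known, and I am aware of two proofs.

* **Chase and Lisoněk [5]** proved the affine equivalence statement for Kim-type functions. They start from the coefficient criterion of Li, Li, Helleseth and Qu [10], whose proof uses the Hasse–Weil bound and a long case analysis. They combine it with the case $a_i\in K$, due to Göloğlu, Krasnayová and Lisoněk [8], and with seven further propositions. Some factorizations and a resultant are computed in Magma.

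* **Göloğlu [7]** classified all APN pairs of forms $ax^{2^k+1}+bx^{2^k}y+cxy^{2^k}+dy^{2^k+1}$ up to $K$-linear equivalence. The case $k=1$ gives the theorem as stated above. His proof avoids the Weil bound. It works through orbit representatives of such forms, using Bluher's results on projective polynomials, the Dillon–Dobbertin difference sets, and his classification of fractional projective permutations. For $k=1$, the last two inputs become Singer difference sets and the classification of permutation rational functions of degree at most 3.

### What is new

The contribution of this note is the proof. It consists of three short lemmas and uses only linear algebra and the textbook facts (T) and (N) below. It needs no coefficient criterion, no bound for curves or character sums, no difference sets, no classification of permutations, and no computer. It treats all $m\ge4$ at once, regardless of parity. It does not cover Göloğlu's theorem for general $k$.

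Some of the ideas have precedents.

* Viewing $f$ as a pair of binary forms under $\mathrm{GL}_2(K)\times\mathrm{GL}_2(K)$ follows [7].
* Lemma 1 is a linear-algebra version of normalizing a rational function at a ramification point, as in [4, 6, 11].
* Lemma 2 in effect restricts $f$ to a parabola, where one coordinate becomes a polynomial of degree 6. Rodier [12, §5.3] studied the APN property of such polynomials using algebraic surfaces. We use instead a three-term sum, in the spirit of the linearity test of [1].

No result from these papers is used in the proof.

## 2. Notation

Write $\bar z=z^q$ and $N(z)=z\bar z$ for $z\in E$, and let $\operatorname{tr}:K\to\mathbb F_2$ be the absolute trace. Every element of $K$ or $E$ has a square root in the same field. We use two standard facts.

**(T)** The trace is additive, takes each value $q/2$ times, and satisfies $\operatorname{tr}(x^2)=\operatorname{tr}(x)$. For $a,b\in K^*$ and $c\in K$, the polynomial $aX^2+bX+c$ has a root in $K$ if and only if $\operatorname{tr}(ac/b^2)=0$.

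**(N)** The $K$-linear maps $E\to E$ are the maps $z\mapsto\alpha z+\beta\bar z$ with $\alpha,\beta\in E$. Such a map has a nonzero root if and only if $N(\alpha)=N(\beta)$, because $\bar z/z$ ranges over all elements of norm 1.

For a map $F$ with $F(0)=0$, put
$$D_F(u,v)=F(u+v)+F(u)+F(v).$$
Call $u,v$ a *bad pair* if they are distinct and nonzero and $D_F(u,v)=0$. A map with a bad pair is not APN, since $F(X+u)+F(X)=F(u)$ then has the three solutions $X=0,u,v$.

All values of $D_F$ below are computed from the rule
$$D_{\ell_1^2\ell_2}(u,v)=\ell_1(u)^2\ell_2(v)+\ell_1(v)^2\ell_2(u)\qquad(\ell_1,\ell_2\text{ additive}).\tag{2}$$

## 3. The proof

**Lemma 1.** *Let $q\ge4$. An APN function of the form (1) is equivalent to one of the following:*

* **(I)** *$(x,y)\mapsto(x^2y,\;x^3+bxy^2+cy^3)$ on $K^2$, where $b\in\{0,1\}$ and $c\in K^*$;*
* **(II)** *$z\mapsto z^2(\alpha z+\beta\bar z)$ on $E$, where $N(\alpha)\ne N(\beta)$.*

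*Proof.* Identify $E$ with the space $K^2$ of columns $v=(x,y)^{\mathsf T}$. Since $z$ and $\bar z$ are linear in $x,y$, both coordinates of $f$ are cubic forms in $x,y$. Every cubic monomial is divisible by $x^2$ or by $y^2$, so
$$f(v)=(x^2A+y^2B)\,v$$
for some $2\times2$ matrices $A,B$ over $K$.

*Case 1: some nontrivial $K$-linear combination of $A$ and $B$ is singular.* Let $\rho\neq0$ be a row vector over $K$ that annihilates this combination. The linear forms $\rho Av$ and $\rho Bv$ are then dependent. Write them as $\sigma^2\ell_2(v)$ and $\tau^2\ell_2(v)$, with $\sigma,\tau\in K$ and $\ell_2$ a linear form. Setting $\ell_1(v)=\sigma x+\tau y$, we get
$$\rho f(v)=\ell_1(v)^2\ell_2(v).$$

Suppose $\ell_1$ and $\ell_2$ had a common zero $u\ne0$. Then $v\mapsto f(v+u)+f(v)$ would send all $q^2$ vectors into the $q$-element set $\ker\rho$, so it would take some value at least $q>2$ times. Hence $\ell_1$ and $\ell_2$ are independent.

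Take $\ell_1,\ell_2$ as the new input coordinates $x,y$, and take $\rho$ as the first output coordinate. After adding a multiple of the first output coordinate to the second, $f$ becomes
$$(x^2y,\;ax^3+bxy^2+cy^3).$$
Here $ac\ne0$, since otherwise this map vanishes on a coordinate axis, which then contains a bad pair. If $b\neq0$, the substitution $x\mapsto\sqrt{b/a}\,x$ makes the coefficients of $x^3$ and $xy^2$ equal. Rescaling the two output coordinates now gives (I).

*Case 2: no such combination is singular.* Then $A$ is invertible and $A^{-1}B$ has no eigenvalue in $K$. So there are $\theta\in E\setminus K$ and a row vector $\rho\ne0$ over $E$ with $\rho A^{-1}B=\theta^2\rho$. This gives
$$\rho A^{-1}f(v)=(x+\theta y)^2\,\rho v.$$

The $K$-linear map $v\mapsto\rho v$ from $K^2$ to $E$ is bijective, because its image is nonzero and stable under multiplication by $\theta^2\notin K$. The map $v\mapsto z=x+\theta y$ is also bijective. By (N), $\rho v=\alpha z+\beta\bar z$ with $N(\alpha)\ne N(\beta)$. This gives (II). ∎

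**Lemma 2.** *If $q\ge16$, then no map $F$ of the form (I) is APN.*

*Proof.* Let $t\in K$ and $w\in K\setminus\mathbb F_2$, and put $h=w^2+w$. The vectors $u=(t,1)$ and $v=(tw,w^2)$ are distinct and nonzero. By (2), the monomials $x^2y,\ x^3,\ xy^2,\ y^3$ contribute $0,\ t^3h,\ t(h^2+h),\ h^2$ respectively. Therefore
$$D_F(u,v)=\bigl(0,\;h\,[\,t^3+bt+(bt+c)h\,]\bigr).$$
By (T), $h$ can be any nonzero element of trace 0. So $F$ has a bad pair as soon as, for some $t\in K$,
$$\frac{t^3+bt}{bt+c}\quad\text{is defined, nonzero, and of trace }0.\tag{3}$$
To find $t$, we use the following observation: *if a sum of three elements has trace 0, then so does one of the three.*

*Case $b=0$.* The additive map $\lambda\mapsto\operatorname{tr}((\lambda^2+\lambda)/c)$ has at least $q/2>2$ zeros in $K$. Choose a zero $\lambda\notin\mathbb F_2$. Since $1+\lambda^3+(1+\lambda)^3=\lambda^2+\lambda$, one of $t=1,\ \lambda,\ 1+\lambda$ satisfies (3).

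*Case $b=1$.* For $t=r+c$ with $r\in K^*$, the quotient in (3) is
$$H(r)=\frac{(r+c)(r+c+1)^2}{r}=r^2+cr+(c^2+1)\Bigl(1+\frac cr\Bigr).$$
Fix $\lambda\in K$ with $\lambda^2+\lambda\notin\mathbb F_2$, and put
$$\mu=1+\frac1\lambda+\frac1{1+\lambda}=\frac{\lambda^2+\lambda+1}{\lambda^2+\lambda}\ne0.$$
Since $r^2+cr$ is additive in $r$,
$$H(r)+H(\lambda r)+H((1+\lambda)r)=(c^2+1)\Bigl(1+\frac{c\mu}{r}\Bigr).\tag{4}$$

If $c=1$, the right side is identically zero. If $c\neq1$, it takes every value in $K$ but one as $r$ ranges over $K^*$. Either way, it has trace 0 for at least $q/2-1\ge7$ values of $r$.

On the other hand, $H$ has at most two zeros, so at most 6 values of $r$ make a term on the left vanish. Hence, for some $r$, the three terms on the left are nonzero and their sum has trace 0. One of them has trace 0, which gives (3). ∎

**Lemma 3.** *A map $F$ of the form (II) with $\alpha\beta\ne0$ is not APN.*

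*Proof.* Let $t\in E\setminus K$ and $s=t+\bar t$. By (2),
$$D_F(z,tz)=z^2\bigl(\alpha(t^2+t)\,z+\beta(t^2+\bar t)\,\bar z\bigr).$$
By (N), there is a bad pair $z,tz$ provided that $N(\alpha)N(t^2+t)=N(\beta)N(t^2+\bar t)$. Expanding the norms gives
$$N(t^2+\bar t)+N(t^2+t)=t^3+t^2\bar t+t\bar t^{\,2}+\bar t^{\,3}=s^3.$$
So it suffices to find $t\in E\setminus K$ with
$$N(t^2+t)=cs^3,\qquad\text{where } c=\frac{N(\beta)}{N(\alpha)+N(\beta)}\in K\setminus\mathbb F_2.\tag{5}$$

Given $s\in K^*$ and $\nu\in K$ with $\operatorname{tr}\nu=1$, let $t\in E$ be a root of $X^2+sX+\nu s^2$. By (T), $t\notin K$. Thus $t+\bar t=s$ and
$$N(t^2+t)=N(t)N(t+1)=\nu s^2(\nu s^2+s+1).$$
Equation (5) becomes
$$\nu^2s^2+(\nu+c)s+\nu=0.\tag{6}$$
It remains to find $\nu$ of trace 1 for which (6) has a root $s\in K$. Such a root is nonzero because $\nu\ne0$.

If $\operatorname{tr}c=1$, take $\nu=c$ and $s=1/\sqrt c$.

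If $\operatorname{tr}c=0$, consider the two conditions
$$\operatorname{tr}r=1,\qquad\operatorname{tr}\frac{c^4+c^3}{r^2}=1.$$
Since $c^4+c^3\neq0$, each holds for $q/2$ of the $q-1$ elements $r\in K^*$. So some $r$ satisfies both. Then $\nu=r+c$ has trace 1, and
$$\operatorname{tr}\frac{\nu^3}{(\nu+c)^2}
=\operatorname{tr}\Bigl(r+c+\frac{c^2}{r}+\frac{c^3}{r^2}\Bigr)
=\operatorname{tr}\nu+\operatorname{tr}\frac{c^4+c^3}{r^2}=0.$$
By (T), equation (6) has a root in $K$. ∎

**Proof of the Theorem.** By Lemmas 1 and 2, $f$ is equivalent to a map of the form (II). By Lemma 3, exactly one of $\alpha,\beta$ is zero. Dividing by the other shows that $f$ is equivalent to $z^3=G_1(z)$ or to $z^{q+2}=G_2(z)^2$. Squaring is an $\mathbb F_2$-linear bijection of $E$, so $z^{q+2}$ is affine equivalent to $G_2$. ∎

## 4. Remarks

**The converse.** For $z\neq0$, the value $D_F(z,tz)$ vanishes exactly when $t^2=t$ if $F=z^3$, and exactly when $t^2=\bar t$ if $F=z^{q+2}$. The second equation forces $t^4=t$, and it has a solution outside $\mathbb F_2$ exactly when $m$ is odd. Since $D_F$ is biadditive, this recovers the familiar facts that $z^3$ is always APN and that $z^{q+2}$ is APN exactly when $m$ is even.

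**The hypothesis $m\ge4$.** The only step that fails for $q=8$ is the inequality $q/2-1\geq7$ after (4). The theorem fails there too: the Kim function is CCZ equivalent to a permutation [2], whereas Gold APN functions in even dimension never are [9]. The proof therefore shows that the Kim function is equivalent to $(x^2y,\;x^3+xy^2+cy^3)$ for some $c\in\mathbb F_8^*$.
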